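\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wA}{\widehat{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lt}{{\rm L}^2}
\newcommand{\tr}[2]{(\!(#1,#2)\!)}

\begin{document}

\title[Calder\'on conditions without countability]{Calder\'on conditions and orbit spaces without countability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a locally compact group $H$ act by automorphisms on a locally compact abelian group $A$. For second countable groups, F\"uhr showed that an invariant subspace of $\Lt(A)$ has a weakly admissible vector precisely when the dual action has, almost everywhere, compact stabilizers and a Borel transversal. He left open what happens beyond second countability.

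We settle this question for arbitrary $A$ and $H$. Borel transversals turn out to be neither necessary nor sufficient. The correct requirement is a transversal with weakly measurable retraction, subject to a properness condition that is void for second countable groups.

Criteria for wavelet inversion and for discrete series subrepresentations follow in the same generality. We also determine, up to a fixed direct factor, the groups $A$ for which some unimodular semidirect product yields an inversion formula on all of $\Lt(A)$. They are the metrizable groups without vector subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Given $\psi\in\Lt(\RR)$, write $\psi_{b,a}(t)=|a|^{-1/2}\psi((t-b)/a)$. The weak integral
\[
f=\int_\RR\int_\RR\langle f,\psi_{b,a}\rangle\,\psi_{b,a}\,db\,\frac{da}{a^2}
\]
recovers every $f\in\Lt(\RR)$ from its wavelet coefficients exactly when $\psi$ obeys the {\bf Calder\'on condition}
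\[
\int_\RR|\widehat\psi(\xi)|^2\,\frac{d\xi}{|\xi|}=1~.
\]

Formulae of this kind make sense whenever a locally compact group $H$ of dilations acts on a locally compact abelian group $A$, and the basic problem is to decide whether a suitable $\psi$ exists. For matrix groups acting on $\RR^d$, criteria were given in \cite{BeTa,FuMa,LWWW}. F\"uhr \cite{Fu} found a necessary and sufficient condition for the existence of a bounded injective wavelet transform: apart from a null set, the action of $H$ on the dual group must have compact stabilizers and a Borel transversal. From this he derived a criterion for wavelet inversion. Explicit criteria for abelian matrix groups followed in \cite{BCFM}, a version allowing modulations appears in \cite{FuRa}, and the underlying ergodic theory is developed in \cite{AP}. All of these works concern second countable groups. How much remains true without that assumption is left open in \cite[Remark 24]{Fu}.

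In this paper we give a characterization that holds for all $A$ and $H$. It cannot be a literal extension of F\"uhr's theorem, since we show that both implications of that theorem fail for suitable nonmetrizable $H$. The method has to change as well. Ergodic decompositions and the selection theorems for standard Borel spaces are no longer available, and even Tonelli's theorem may fail. The results on cross-sections in nonmetrizable groups \cite{FeGr,GrMa,Ku,Ke} concern coset spaces, whereas dual orbits have varying stabilizers and need not be closed.

Section \ref{sect:wav} derives the Calder\'on condition in the general setting and states the main result, Theorem \ref{thm:main}. Its measure-theoretic core, Theorem \ref{thm:meas}, is formulated in Section \ref{sect:meas} and proved in Section \ref{sect:proof}. In Section \ref{sect:main} we deduce the main result and show by examples that the changes to F\"uhr's conditions are unavoidable. The last section treats inversion formulae (Theorem \ref{thm:adm}) and discrete series (Corollary \ref{cor:ds}). It also addresses the unimodular case singled out in \cite[Remark 20]{Fu}, where Theorem \ref{thm:uni} identifies the possible groups $A$ up to a fixed direct factor.

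\section{Wavelet transforms over arbitrary locally compact groups}\label{sect:wav}

All spaces are Hausdorff. A Radon measure is a Borel measure that is finite on compact sets and inner regular with respect to them. Haar measures are left invariant and Radon, and are denoted by $|\cdot|$. A set is {\bf measurable} ({\bf null}) if its intersection with every compact set is measurable (null) for the completed measure. For Radon measures on locally compact spaces, Tonelli's theorem holds for nonnegative lower semicontinuous functions. If both factors are $\sigma$-compact, it holds for all nonnegative Borel functions, and the partial integrals are Borel \cite[Section 7.4]{Fo}. For duality and structure theory we refer to \cite{HeRo}.

Let the locally compact group $H$ act continuously by automorphisms on the locally compact abelian group $A$, and let $\delta(h)$ be the factor by which $h$ multiplies Haar measure. The group $G=A\rtimes H$ has Haar measure $da\,dh/\delta(h)$ and modular function $\Delta_H(h)/\delta(h)$. Its quasi-regular representation on $\Lt(A)$ and the associated wavelet transforms are
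\[
\pi(a,h)f(t)=\delta(h)^{-1/2}f(h^{-1}(t-a))~,\qquad V_\psi f(a,h)=\langle f,\pi(a,h)\psi\rangle~.
\]

\begin{defn}
Let $\HH\subset\Lt(A)$ be a closed invariant subspace. A vector $\psi\in\HH$ is {\bf weakly admissible} for $\HH$ if $V_\psi:\HH\to\Lt(G)$ is bounded and injective, and {\bf admissible} if this map is isometric.
\end{defn}

The dual action $\xi.h=\xi\circ h$ is a continuous right action on $\wA$, and Plancherel measure satisfies $|E.h|=\delta(h)|E|$. We write $H_\xi$ for the stabilizer of $\xi$. For an invariant measurable set $Y\subset\wA$, let $\HH_Y$ be the closed invariant subspace of all $f$ with $\widehat f=0$ a.e.\ outside $Y$. For $E,K\subset\wA$ put
\[
\tr EK=\{h\in H: E.h\cap K\neq\emptyset\}~.
\]

\begin{defn}
A set is {\bf $\sigma$-bounded} if it lies in a $\sigma$-compact set. We call $E\subset\wA$ {\bf $\sigma$-proper} if $E$ and all sets $\tr EK$, with $K\subset\wA$ compact, are $\sigma$-bounded.
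\end{defn}

If $E$ is $\sigma$-proper, then so is every subset of $E.Q$, for any $\sigma$-bounded $Q\subset H$. For a Borel function $\varphi\ge0$ vanishing outside a $\sigma$-proper set $E$, define the invariant function
\[
\varphi^H(\xi)=\int_H\varphi(\xi.h)\,dh~.
\]
As long as $\xi$ stays in a $\sigma$-compact set $L$, only the $\sigma$-bounded set $\tr EL^{-1}$ contributes. Hence Tonelli's theorem applies on $L\times H$. In particular $\varphi^H$ is Borel on $L$, and changing $\varphi$ on a null subset of $E$ changes $\varphi^H$ only on a null set.

\begin{lemma}\label{lem:cald}
A vector $\psi\in\Lt(A)$ is weakly admissible for $\HH$ iff $|\widehat\psi|^2$ has a Borel representative $\varphi$, vanishing outside a $\sigma$-proper set, such that $\varphi^H$ is essentially bounded and $\HH=\HH_{\{\varphi^H>0\}}$. It is admissible iff, in addition, $\varphi^H\in\{0,1\}$ a.e.
\end{lemma}

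\begin{proof}
For $f\in\Lt(A)$, Plancherel's theorem gives
\[
J_f(h):=\int_{\wA}|\widehat f(\xi)|^2|\widehat\psi(\xi.h)|^2\,d\xi=\delta(h)^{-1}\int_A|V_\psi f(a,h)|^2\,da~.
\]
Since $V_\psi f$ is continuous, $J_f$ is lower semicontinuous and $\|V_\psi f\|_2^2=\int_HJ_f(h)\,dh$. If $|\widehat\psi|^2$ has a Borel representative $\varphi$ vanishing outside a $\sigma$-proper set, then
\[
\|V_\psi f\|_2^2=\int_{\wA}|\widehat f(\xi)|^2\varphi^H(\xi)\,d\xi~,
\]
because $\widehat f$ may be taken to vanish outside a $\sigma$-compact set. Now $\psi$ is weakly admissible for $\HH$ iff $V_\psi$ is bounded on $\Lt(A)$ with kernel $\HH^\perp$. So it only remains to find such a $\varphi$ when $V_\psi$ is bounded.

Choose a Borel representative $\varphi$ such that $S=\{\varphi>0\}$ is a countable union of compact sets $S_j$. After replacing $S_j$ by the support of the restriction of Haar measure to $S_j$, every open set meeting $S$ meets it in positive measure. Let $U\subset\wA$ be open and relatively compact, and take $\widehat f=\one_U$. Then $J_f(h^{-1})>0$ for all $h\in\tr SU$. Being lower semicontinuous with finite integral, $J_f$ vanishes identically on all but countably many cosets of an open $\sigma$-compact subgroup of $H$. Thus $S$ is $\sigma$-proper.
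\end{proof}

\begin{defn}
A map $s$ from a measure space to a topological space is {\bf weakly measurable} if $f\circ s$ is measurable for every continuous real function $f$. A {\bf transversal} of an invariant set $Y$ is a set $C\subset Y$ meeting each orbit in $Y$ exactly once. Its {\bf retraction} sends $\xi\in Y$ to the point of $C\cap\xi.H$, and is regarded as a map into the ambient space.
\end{defn}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $A$ and $H$ be arbitrary. A closed invariant subspace $\HH\subset\Lt(A)$ has a weakly admissible vector iff $\HH=\HH_Y$ for an invariant Borel set $Y\subset\wA$ with a transversal $C$ such that
\begin{enumerate}
\item $H_\xi$ is compact for all $\xi\in Y$;
\item the retraction of $Y$ onto $C$ is weakly measurable;
\item $C$ is $\sigma$-proper.
\end{enumerate}
If $H$ is metrizable, then {\rm (2)} may be replaced by ``$C$ is Borel'', or by ``$C$ is $\sigma$-compact''.
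\end{thm}

For second countable groups condition (3) is void, and the last sentence gives back \cite[Theorem 6]{Fu}. For the whole space, (3) becomes a condition on the two groups.

\begin{cor}\label{cor:full}
$\Lt(A)$ has a weakly admissible vector iff $A$ is metrizable, $H$ is $\sigma$-compact, and some invariant conull Borel set $Y\subset\wA$ has a transversal satisfying {\rm (1)} and {\rm (2)}.
\end{cor}

\begin{proof}
Recall that $A$ is metrizable iff $\wA$ is $\sigma$-compact. So the conditions are sufficient. Conversely, let $Y$ be conull with a $\sigma$-proper transversal $C$. Let $K$ be a compact neighborhood of $0$ in $\wA$, and put $T=\tr CK$. For any $h\in H$, the neighborhood $K\cap K.h^{-1}$ of $0$ contains a point $c.g$ with $c\in C$. Then $g,gh\in T$. Hence $H=T^{-1}T$ is $\sigma$-compact. Now $Y=C.H$ lies in an open $\sigma$-compact subgroup of $\wA$, whose complement is open and null, hence empty.
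\end{proof}

\section{The measure-theoretic result}\label{sect:meas}

In this section and the next, $H$ is a $\sigma$-compact locally compact group acting continuously from the right on a $\sigma$-compact locally compact space $X$, and $\lambda$ is a quasi-invariant Radon measure on $X$. No metrizability is assumed. By inner regularity, every invariant measurable set contains an invariant $\sigma$-compact set from which it differs by a null set.

As in \cite{Fu}, the action is {\bf weakly admissible} if $0<\varphi^H<\infty$ a.e.\ for some Borel function $\varphi\ge0$ on $X$. Call a subset of $X/H$ measurable if its preimage is, and let $\overline\lambda$ be the image on $X/H$ of a finite measure equivalent to $\lambda$. We say that $\lambda$ {\bf decomposes over the orbits} if there are Borel measures $\beta_\OO$, concentrated on the orbits $\OO$, such that for every Borel set $E$ the function $\OO\mapsto\beta_\OO(E)$ is measurable and
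\[
\lambda(E)=\int_{X/H}\beta_\OO(E)\,d\overline\lambda(\OO)~.
\]

The following notion takes the place of standardness of the orbit space.

\begin{defn}
A compact set $K\subset X$ is {\bf regular} if $\{(\xi,\eta)\in K\times K:\eta\in\xi.H\}$ is closed. Equivalently, the quotient of $K$ by this relation is Hausdorff.
\end{defn}

\begin{thm}\label{thm:meas}
Consider the following properties.
\begin{enumerate}
\item[(a)] The action is weakly admissible.
\item[(b)] $\lambda$ decomposes over the orbits.
\item[(c)] Countably many regular compact sets cover $X$ up to a null set.
\item[(d)] Some invariant conull set has a transversal with weakly measurable retraction.
\item[(e)] Some invariant conull set has a Borel transversal.
\end{enumerate}
Then $(b)\Leftrightarrow(c)\Leftrightarrow(d)$. Property $(a)$ holds iff these three hold and almost all stabilizers are compact. If $H$ is metrizable, then also $(d)\Leftrightarrow(e)$, and the transversal in $(e)$ can be chosen $\sigma$-compact.
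\end{thm}

For second countable groups acting on standard Borel spaces, compare \cite[Theorem 12]{Fu} and \cite[Theorem C]{AP}.

\section{Proof of Theorem \ref{thm:meas}}\label{sect:proof}

By the Radon--Nikodym theorem, the five properties depend only on the measure classes of $\lambda$ and $\overline\lambda$. So we assume that $\lambda$ is a probability measure with image $\overline\lambda$. Fix a compact neighborhood $V$ of the identity in $H$. By the Kakutani--Kodaira theorem \cite{KaKo}, the $\sigma$-compact group $H$ has a compact normal subgroup $N$ such that $H/N$ is second countable. If $H$ is metrizable, we take $N$ trivial.

\subsection{Proof that each of $(a)$, $(b)$, $(d)$ implies $(c)$}

Each of these properties provides, for $\xi$ in an invariant conull set, Borel probability measures $\beta_\xi$ such that
\begin{itemize}
\item $\beta_\xi$ is concentrated on $\xi.H$ and depends only on this orbit;
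\item $\xi\mapsto\int f\,d\beta_\xi$ is measurable for all $f\in C_c(X)$.
\end{itemize}
Under (a), take $\beta_\xi(E)=(\one_E\varphi)^H(\xi)/\varphi^H(\xi)$. Under (b), take $\beta_{\xi.H}$; inserting invariant sets into the decomposition shows that almost all of these measures have mass one. Under (d), take the point mass at the image of $\xi$ under the retraction.

We would like to consider the points $\xi$ for which $\xi.Q$ carries more than half of $\beta_\xi$, with $Q\subset H$ compact. It is not clear that they form a measurable set, so we use the following substitute.

\begin{lemma}\label{lem:sandwich}
For every compact $Q\subset H$ there is a measurable function $F_Q$ such that
\[
\beta_\xi(\xi.Q)\le F_Q(\xi)\le\beta_\xi(\xi.QV^{-1}V)\qquad\mbox{for a.e. }\xi~.
\]
\end{lemma}

\begin{proof}
Write $H=\bigcup_{j\ge1}g_jV$ and fix $m$. For each $j$, the condition $\xi.g_jV\cap\xi.Q=\emptyset$ defines an open set of points $\xi$. Hence, up to a null set, $X$ is a countable disjoint union of compact sets $L$ on each of which $\beta_\xi$ is defined and
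\[
J=\{j\le m:\xi.g_jV\cap\xi.Q=\emptyset\}
\]
does not depend on $\xi$. The sets
\[
\{(\xi,\xi.h):\xi\in L,\ h\in Q\}\quad\mbox{and}\quad\{(\xi,\xi.h):\xi\in L,\ h\in g_jV,\ j\in J\}
\]
are compact and disjoint. Pick $u\in C_c(L\times X)$ with $0\le u\le1$, equal to $1$ on the first and to $0$ on the second. For $\xi\in L$ put $F_m(\xi)=\int u(\xi,\eta)\,d\beta_\xi(\eta)$. This function is measurable, since $u$ is a uniform limit of elements of $C(L)\otimes C_c(X)$. If $j\le m$ and $j\notin J$, then $\xi.g_jV\subset\xi.QV^{-1}V$. Therefore
\[
\beta_\xi(\xi.Q)\le F_m(\xi)\le\beta_\xi(\xi.QV^{-1}V)+\beta_\xi\Big(X\setminus\bigcup_{j\le m}\xi.g_jV\Big)~.
\]
The last term tends to $0$, so we can take $F_Q=\liminf_mF_m$.
\end{proof}

Let $E_Q$ be the set of points where these inequalities hold and $F_Q>1/2$, and put $R=QV^{-1}V$. If $\xi,\eta\in E_Q$ lie in one orbit, then $\xi.R$ and $\eta.R$ both have $\beta_\xi$-measure greater than $1/2$. They intersect, so $\eta\in\xi.RR^{-1}$. Since $RR^{-1}$ is compact, every compact subset of $E_Q$ is regular. As $Q$ runs through an increasing sequence with union $H$, the sets $E_Q$ cover almost all of $X$. Now (c) follows from inner regularity.

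Under (a), almost all stabilizers are compact. Indeed, if $0<\varphi^H(\xi)<\infty$, then $u(h)=\varphi(\xi.h)^{1/2}$ is a nonzero element of $\Lt(H)$. The coefficient $g\mapsto\langle u(g\,\cdot),u\rangle$ vanishes at infinity and is a nonzero constant on the closed subgroup $H_\xi$.

\subsection{Transversals modulo a compact subgroup}

The next proof uses a known property of extreme preimage measures, see \cite{Do,Ed}, whose short derivation we include.

\begin{lemma}\label{lem:struct}
Assume $(c)$. There are countably many compact $N$-invariant sets $C_n\subset X$ such that the sets $C_n.H$ are pairwise disjoint, their union $Y$ is conull, and $C_n\cap\xi.H=\xi.N$ for all $\xi\in C_n$.

The map $r:Y\to X/N$ given by $r(\xi.h)=\xi.N$, for $\xi\in C_n$ and $h\in H$, is Borel. Its fibres are the $H$-orbits, and $r_*\lambda$ is a Radon measure.
\end{lemma}

\begin{proof}
The quotient $X/N$ is locally compact, the quotient map is proper, and images of regular compact sets are regular for $H/N$. For the first assertion we may therefore assume that $N$ is trivial and $H$ is second countable.

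Take a maximal family of compact sets $C_n$, each meeting every orbit at most once, such that the sets $C_n.H$ are pairwise disjoint and of positive measure. This family is countable. Suppose that $Y$ is not conull. By (c), its complement contains a regular compact set $K$ of positive measure. Let $p:K\to Z$ be the quotient map for the orbit relation, and let $\nu=p_*(\lambda|_K)$.

The Radon measures $\tau$ on $K$ with $p_*\tau=\nu$ form a nonempty weak$^*$ compact convex set. Let $\tau$ be an extreme point. For a Borel set $E\subset K$, let $g_E:Z\to[0,1]$ be a Borel density of $p_*(\one_E\tau)$ with respect to $\nu$. Both measures $(1\pm(\one_E-g_E\circ p))\tau$ are positive and have image $\nu$. Extremality gives
\begin{equation}\label{eqn:extreme}
\one_E=g_E\circ p\qquad\tau\mbox{-a.e.}
\end{equation}

Let $(W_j)$ be a sequence of compact subsets of $H$ containing a neighborhood base at each point. Every point of $O_j=\{\xi\in K:\xi\notin\xi.W_j\}$ has an open neighborhood $E$ in $K$ with $E\cap E.W_j=\emptyset$. So $O_j$ is open, and by inner regularity countably many such sets $E_{jk}$ cover $\tau$-almost all of it. Choose a compact set $C\subset K$ with $\tau(C)>0$, such that $C\cap O_j\subset\bigcup_kE_{jk}$ for all $j$, and such that (\ref{eqn:extreme}) holds everywhere on $C$ for all $E_{jk}$.

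Suppose that $\xi$ and $\xi.h$ are distinct points of $C$. Some $W_j$ contains $h$ and misses $H_\xi$. Then $\xi\in O_j$, so $\xi\in E_{jk}$ for some $k$. Since $p(\xi.h)=p(\xi)$, (\ref{eqn:extreme}) gives $\xi.h\in E_{jk}\cap E_{jk}.W_j$, which is impossible. Thus $C$ meets each orbit at most once. But $\lambda(C.H)\ge\nu(p(C))\ge\tau(C)>0$, contradicting maximality.

We return to general $N$. For compact $Q\subset H$, the action map $C_n\times Q\to C_n.Q$ is a quotient map, so $r$ is continuous on $C_n.Q$. Countably many such compact sets cover $Y$, and the assertions about $r$ follow.
\end{proof}

\subsection{Proof of $(c)\Rightarrow(b)$, and of $(c)\Rightarrow(a)$ for compact stabilizers}

Let $\omega$ be a left $N$-invariant probability measure on $H$ equivalent to Haar measure. For $z=\xi.N\in X/N$ and Borel sets $E\subset X$, put
\[
\gamma_z(E)=\omega(\{h:\xi.h\in E\})~.
\]
This is lower semicontinuous in $z$ if $E$ is open, and hence Borel in $z$ for all $E$, by Dynkin's lemma. Define $\mu(E)=\int_Y\gamma_{r(\xi)}(E)\,d\lambda(\xi)$. Left translates of $\omega$ are equivalent, so $\gamma_{r(\xi)}$ is equivalent to $\gamma_{\xi.N}$. Consequently $\mu(E)=0$ iff
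\[
0=\int_X\gamma_{\xi.N}(E)\,d\lambda(\xi)=\int_H\lambda(E.h^{-1})\,d\omega(h)~,
\]
that is, iff $\lambda(E)=0$. So $\lambda=\kappa\mu$ for a Borel function $\kappa$. The measures $\beta_{\xi.H}=\kappa\gamma_{r(\xi)}$ for $\xi\in Y$, and $\beta_\OO=0$ for the other orbits, prove (b).

Next let $\varphi$ be the indicator function of $\bigcup_nC_n.V$. For $\xi\in C_n$ we have $\varphi^H(\xi)=|H_\xi NV|$, which is positive and finite if $H_\xi$ is compact. By invariance, this proves (a) when almost all stabilizers are compact.

\subsection{Proof of $(c)\Rightarrow(d)$}

It remains to select one point from each $N$-orbit in $C_n$. We use the familiar device of descending through a transfinite chain of normal subgroups; for related results on coset spaces see \cite{GrMa,Ke}. The additional difficulty here is that the stabilizers vary.

\begin{lemma}\label{lem:select}
Let a compact group $N$ act continuously on a compact space $K$. Let $(Z,\nu)$ be a complete finite measure space and $t:Z\to K/N$ weakly measurable. Then there is a weakly measurable $s:Z\to K$ with $s(z)\in t(z)$ for all $z$.
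\end{lemma}

\begin{proof}
Assume first that $N$ is metrizable. By a factor we mean a continuous equivariant map $\iota$ of $K$ onto a compact metrizable $N$-space $K_\iota$. Write $\iota\le\iota'$ if $\iota$ factors through $\iota'$. Countably many factors have a common upper bound. Every $f\in C(K)$ comes from a factor, namely from the map sending $\xi$ to the function $n\mapsto f(\xi.n)$ in $C(N)$.

Let $(W_j)$ be a sequence of compact subsets of $N$ containing a neighborhood base at each point, and let $\mu_z$ be the invariant probability measure on the orbit $t(z)$. Put
\[
O_j(\iota)=\{\xi\in K:\iota(\xi)\notin\iota(\xi).W_j\}~,\qquad m_j(\iota)=\int_Z\mu_z(O_j(\iota))\,d\nu(z)~.
\]
The integrand is measurable. Indeed, $O_j(\iota)$ is the preimage of an open set in a metrizable space, so its indicator function is the limit of an increasing sequence of continuous functions, and the $N$-averages of these are continuous on $K/N$. The sets $O_j(\iota)$ increase with $\iota$. Hence a single factor $\iota$ maximizes all $m_j$.

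A continuous surjection between compact metrizable spaces has a Borel right inverse. Applying this to $K_\iota\to K_\iota/N$ gives a measurable $b:Z\to K_\iota$ with $b(z)\in\iota(t(z))$. Let $s(z)$ be any point of $t(z)$ with $\iota(s(z))=b(z)$.

We must show that $\iota'\circ s$ is measurable for each $\iota'\ge\iota$. By maximality, for a.e.\ $z$ the orbit $t(z)$ contains a point $\xi$ outside all sets $O_j(\iota')\setminus O_j(\iota)$. Then $\iota(\xi)$ and $\iota'(\xi)$ have the same stabilizer, so $K_{\iota'}\to K_\iota$ is injective on the orbit $\iota'(t(z))$. For these $z$, the point $\iota'(s(z))$ is the only preimage of $(\iota'(t(z)),b(z))$ under the natural map
\[
K_{\iota'}\to(K_{\iota'}/N)\times K_\iota~.
\]
This map has a Borel right inverse on its image. So $\iota'\circ s$ agrees a.e.\ with a measurable map, and is measurable by completeness.

For general $N$, well-order the irreducible representations $\rho_\alpha$ and let $N_\alpha=\bigcap_{\beta<\alpha}\ker\rho_\beta$. We construct weakly measurable maps $s_\alpha:Z\to K/N_\alpha$, with $s_0=t$ and $s_\alpha(z)\subset s_\beta(z)$ for $\beta<\alpha$. At a successor step, apply the first part to the metrizable group $N_\alpha/N_{\alpha+1}$ acting on $K/N_{\alpha+1}$. At a limit step put $s_\alpha(z)=\bigcap_{\beta<\alpha}s_\beta(z)$. By compactness this is a single $N_\alpha$-orbit. The map $s_\alpha$ is weakly measurable because $\bigcup_{\beta<\alpha}C(K/N_\beta)$ is dense in $C(K/N_\alpha)$, by the Stone--Weierstrass theorem. Eventually $N_\alpha$ is trivial, and we take $s=s_\alpha$.
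\end{proof}

Apply the lemma to $K=C_n$ and the identity map of $Z=C_n/N$, equipped with the completion of $r_*\lambda$. We obtain sections $s_n:C_n/N\to C_n$. Their images form a transversal of $Y$, whose retraction equals $s_n\circ r$ on $C_n.H$. This proves (d).

\subsection{Proof of $(d)\Leftrightarrow(e)$ for metrizable $H$}

Here $N$ is trivial, so (d) implies via (c) that $\bigcup_nC_n$ is a $\sigma$-compact transversal of a conull set. Conversely, let $C$ be a Borel transversal with retraction $s$. For open $U\subset X$, the set $s^{-1}(U)$ is the projection to $X$ of the Borel set $\{(\xi,h):\xi.h\in C\cap U\}$. Since $H$ is second countable, this set belongs to the product of the two Borel $\sigma$-algebras. Since $H$ is Polish, the projection of such a set is universally measurable \cite[Proposition 8.4.4]{Co}. So (d) holds, and Theorem \ref{thm:meas} is proved. \qed

\section{Proof and sharpness of Theorem \ref{thm:main}}\label{sect:main}

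We return to arbitrary $A$ and $H$. The following lemma reduces everything to the $\sigma$-compact case.

\begin{lemma}\label{lem:red}
Let $E\subset\wA$ be $\sigma$-proper. There are open $\sigma$-compact subgroups $H_0\subset H$ and $X\subset\wA$, with $E\subset X=X.H_0$, such that $Z=E.H\cap X$ has the following properties.
\begin{enumerate}
\item[(i)] $Z=E.H_0$, and if $\xi\in Z$ and $\xi.h\in X$, then $h\in H_0$.
\item[(ii)] $E.H$ is the disjoint union of the sets $Z.g$, $g\in H_0\backslash H$, and a $\sigma$-compact set meets only countably many of them.
\item[(iii)] If $Z'\subset Z$ is $H_0$-invariant and is measurable, null or $\sigma$-compact, then $Z'.H$ is measurable, null or Borel, respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose increasing sequences of open $\sigma$-compact subgroups $X_n\subset\wA$ and $H_n\subset H$, $n\ge1$, with $E\subset X_1$, $\tr E{X_n}\subset H_n$ and $X_n.H_n\subset X_{n+1}$. Their unions $X$ and $H_0$ satisfy $\tr EX\subset H_0$. This gives (i) and the disjointness in (ii). A $\sigma$-compact set $L$ meets $Z.g$ only if $H_0g$ meets the $\sigma$-bounded set $\tr EL$. This completes (ii), which implies the first two cases of (iii). In the third case, $Z'.H$ meets every coset of $X$ in a $\sigma$-compact set. These cosets are open, so $Z'.H$ is a countable union of closed sets.
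\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\psi$ be weakly admissible, with $\varphi$ as in Lemma \ref{lem:cald}. Apply Lemma \ref{lem:red} to $E=\{\varphi>0\}\cap\{\varphi^H>0\}$, for which $E.H=\{\varphi^H>0\}$. Let $\lambda$ be Haar measure restricted to the Borel set $Z\subset X$. By (i), $\varphi^H=\varphi^{H_0}$ on $Z$, so the action of $H_0$ on $(X,\lambda)$ is weakly admissible. Theorem \ref{thm:meas} yields an $H_0$-invariant $\sigma$-compact set $Z'$, conull in $Z$, with compact stabilizers and a transversal $C$ with weakly measurable retraction $s$. If $H$ is metrizable, $C$ can be taken $\sigma$-compact.

By (iii), $Y=Z'.H$ is Borel and $\HH_Y=\HH$. By (i), $C$ is a transversal of $Y$ and (1) holds. On $Z'.g$ the retraction is $\xi\mapsto s(\xi.g^{-1})$, so (2) follows from (ii). Finally, $C\subset E.H_0$ gives (3).

Conversely, let $Y$ and $C$ be given. Apply Lemma \ref{lem:red} to $E=C$, and again let $\lambda$ be Haar measure restricted to $Z=Y\cap X$. By (i), $C$ is a transversal of $Z$ for $H_0$. Each version of (2) gives (d) or (e) of Theorem \ref{thm:meas}. So there is a Borel function $\varphi_0\ge0$ on $X$ with $0<\varphi_0^{H_0}<\infty$ a.e.\ on $Z$. We normalize it as in \cite[Lemma 8]{Fu}. Take a strictly positive integrable Borel function $w$ on $X$, and put
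\[
\varphi_1=\one_Z\min(\varphi_0,w)~,\qquad\varphi=\varphi_1/(1+\varphi_1^{H_0})~.
\]
Then $\varphi$ is integrable and vanishes outside the $\sigma$-proper set $Z$. By (i) and (iii), $0<\varphi^H\le1$ a.e.\ on $Y$, while $\varphi^H=0$ outside $Y$. By Lemma \ref{lem:cald}, $\widehat\psi=\varphi^{1/2}$ defines a weakly admissible vector for $\HH_Y$.
\end{proof}

\begin{rem}
Both parts of condition (3) are needed. Conditions (1) and (2) hold for the trivial group acting on an uncountable discrete group $\wA$, and for $\RR\setminus\{0\}$ with the discrete topology acting on $Y=\RR\setminus\{0\}\subset\widehat\RR$. By Corollary \ref{cor:full}, neither case has a weakly admissible vector.

For proper subspaces, (3) does not force $H$ or $\wA$ to be $\sigma$-compact. Any locally compact abelian group $H$ acts on $\wA=\ZZ\times H$ by $(n,x).h=(n,x+nh)$, and $Y=\{1\}\times H$ satisfies (1)--(3) with $C=\{(1,0)\}$.
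\end{rem}

The next two examples show that for nonmetrizable $H$, condition (2) cannot be replaced by the Borel condition in either direction. Both have $\HH=\Lt(A)$, compact $\wA$ and $\sigma$-compact $H$, so that (3) plays no role. We write $\TT=\RR/\ZZ$.

\begin{ex}
{\em A free action with a Borel transversal, but no weakly admissible vector.} Let $\theta$ be a hyperbolic automorphism of $\TT^2$, and let $I\subset\TT^2$ contain exactly one point of each infinite $\theta$-orbit. Put $N=(\ZZ/2)^I$, with unit vectors $e_t$, $t\in I$. Let $H=\ZZ\times N$ act on $\wA=\TT^2\times(N\times\ZZ/2)^{\mathbb N}$ by
\[
\big(t,(x_j,\epsilon_j)_j\big).(k,y)=\big(\theta^kt,(x_j+\epsilon_jy,\epsilon_j)_j\big)~.
\]
By duality, this comes from a continuous action on $A$. The points with $t$ nonperiodic and some $\epsilon_j=1$ form an invariant conull Borel set $Y$, on which $H$ acts freely. The set $\Gamma=\{(t,e_t):t\in I\}\subset\TT^2\times N$ is discrete in its relative topology. So it is open in its closure, hence Borel. The points of $Y$ with $(t,x_j)\in\Gamma$, where $j$ is the least index with $\epsilon_j=1$, therefore form a Borel transversal. But for $\widehat f=1$ and any $\psi\ne0$ we have $\|V_\psi f\|_2^2=\int_H\|\psi\|_2^2\,dh=\infty$.
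\end{ex}

\begin{ex}
{\em An admissible vector, but no Borel transversal.} Let $H=\{\pm1\}^{\omega_1}$, with normalized Haar measure, act coordinatewise on $A=\bigoplus_{\omega_1}\ZZ^2$ and on $\wA=(\TT^2)^{\omega_1}$. Then $\widehat\psi=1$ is admissible. Suppose that an invariant measurable set $Y$ of positive measure has a Borel transversal $C$.

By a cylinder we mean a set obtained by prescribing all coordinates below some $\alpha<\omega_1$. Take a compact $K\subset Y$ of positive measure. The Fourier series of $\one_K$ involves only countably many coordinates, so the support of $\one_K\,d\xi$ is invariant under translations in the others. Hence $Y$ contains a cylinder.

There is a family $\mathcal F$ of at most $\aleph_1$ compact sets such that $C$ is a union of countable intersections of members of $\mathcal F$. Indeed, open and closed sets have this property, since $\wA$ has a base of cardinality $\aleph_1$, and the property is preserved by countable unions and intersections. We may assume that $\mathcal F=\{F_\alpha:\alpha<\omega_1\}$ is closed under finite intersections.

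A cylinder that is not contained in a given closed set has a subcylinder disjoint from it, and a countable decreasing intersection of cylinders is a cylinder. So there are decreasing cylinders $P_\alpha\subset Y$, $\alpha<\omega_1$, such that $P_\alpha$ is contained in or disjoint from $F_\alpha.H$. Pick $\xi\in\bigcap_\alpha P_\alpha$. The point of $C\cap\xi.H$ lies in a set $F=\bigcap_nF_{\alpha_n}\subset C$, where $(F_{\alpha_n})$ is a decreasing sequence. Then $\xi\in F_{\alpha_n}.H$, so $P_{\alpha_n}\subset F_{\alpha_n}.H$ for all $n$. By compactness, the cylinder $P=\bigcap_nP_{\alpha_n}$ lies in $F.H$.

Since $F$ is compact, the retraction is continuous on $F.H$. Vary one free coordinate $t$ in $P$, keeping the others fixed. The same coordinate of the retraction is a continuous map $s:\TT^2\to\TT^2$ with $s(t)=s(-t)\in\{t,-t\}$. On the connected set $\{t:2t\ne0\}$ the sign in $s(t)=\pm t$ must be constant, which contradicts $s(t)=s(-t)$.
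\end{ex}

\section{Inversion formulae and the unimodular case}

Let $Y$ be an invariant Borel set such that $\HH_Y$ has a weakly admissible vector. A {\bf cutoff function} for $Y$ is a Borel function $\varphi\ge0$, vanishing outside a $\sigma$-proper subset of $Y$, with $\varphi^H=1$ a.e.\ on $Y$. One is obtained from the function $\varphi$ of Lemma \ref{lem:cald} by taking $\varphi/\varphi^H$ on $Y\cap\{0<\varphi^H<\infty\}$, and $0$ elsewhere. By the same lemma, $\HH_Y$ has an admissible vector iff $Y$ has an integrable cutoff function.

Suppose that $G$ is unimodular. If $\varphi$ is a cutoff function and the Borel function $u\ge0$ vanishes outside a $\sigma$-bounded subset of $Y$, then Tonelli's theorem applies and gives
\begin{equation}\label{eqn:weil}
\int_Y\varphi(\xi)\int_Hu(\xi.h)\,dh\,d\xi=\int_Yu(\xi)\int_H\varphi(\xi.h)\frac{\delta(h)}{\Delta_H(h)}\,dh\,d\xi=\int_Yu(\xi)\,d\xi~.
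\end{equation}
In particular, all cutoff functions have the same integral, which we denote by ${\rm vol}(Y/H)$. By (\ref{eqn:weil}), for second countable groups this is the total mass of the quotient measure used in \cite[Theorem 19]{Fu}. That theorem and \cite[Corollary 21]{Fu} now extend to all groups.

\begin{thm}\label{thm:adm}
A closed invariant subspace has an admissible vector iff it equals $\HH_Y$ with $Y$ as in Theorem \ref{thm:main}, and either $G$ is nonunimodular, or $G$ is unimodular and ${\rm vol}(Y/H)<\infty$.
\end{thm}

\begin{proof}
Only the nonunimodular case remains, where we use the rescaling argument from \cite{Fu}. Write a cutoff function as a sum $\sum_n\varphi_n$ of nonnegative integrable Borel functions. Choose $g_n\in H$ with $\Delta_H(g_n)\delta(g_n)^{-1}\|\varphi_n\|_1\le2^{-n}$. Then $\xi\mapsto\sum_n\Delta_H(g_n)\varphi_n(\xi.g_n)$, redefined as $0$ on the null set where it is infinite, is an integrable cutoff function.
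\end{proof}

\begin{cor}\label{cor:ds}
A nonzero closed invariant subspace $\HH$ is irreducible and has an admissible vector iff $\HH=\HH_{\xi.H}$, where $H_\xi$ is compact and $|\xi.Q|>0$ for some compact $Q\subset H$.
\end{cor}

\begin{proof}
Let $\HH$ be irreducible with an admissible vector. Take $H_0$, $X$ and $\lambda$ from the first half of the proof of Theorem \ref{thm:main}, replace $\lambda$ by an equivalent probability measure, and take $r$ from Lemma \ref{lem:struct}. If the support of the Radon measure $r_*\lambda$ had two points, $Z$ would contain two disjoint $H_0$-invariant sets of positive measure. By Lemma \ref{lem:red}, this contradicts irreducibility. So a single orbit $\xi.H_0$ is conull in $Z$, and $\xi$ has the required properties.

Conversely, let $\xi$ be as stated. Then $|\xi.W|>0$ for every compact $W\subset H$ with nonempty interior, since finitely many right translates of $W$ cover $Q$. Let $H_0\supset H_\xi$ be an open $\sigma$-compact subgroup. The sets $\xi.H_0g$, $g\in H_0\backslash H$, are disjoint, and an open set meeting one of them meets it in positive measure. So a compact set meets only countably many of them. Hence $\{\xi\}$ is $\sigma$-proper, $\xi.H$ is Borel by Lemma \ref{lem:red}, and $\one_{\xi.W}/|H_\xi W|$ is an integrable cutoff function. Every closed invariant subspace of $\HH_{\xi.H}$ inherits an admissible vector by projection, so it equals $\HH_Y$ for an invariant set $Y$. This set contains $\xi.H$ or misses it, which proves irreducibility.
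\end{proof}

Say that $A$ has {\bf property (U)} if $\Lt(A)$ has an admissible vector for some unimodular group $A\rtimes H$. Discrete groups have (U), with trivial $H$. In \cite[Remark 20]{Fu}, a scaling argument shows that $\RR^d$ does not, and the lack of a general characterization is pointed out. We show that, up to a fixed direct factor, vector subgroups are the only obstruction among metrizable groups.

Let $D$ be the discrete direct sum of countably many copies of $\QQ\oplus\QQ/\ZZ$. Every countable abelian group embeds in $D$. Let $M$ be the compact group $\prod_{n\ge2}\ZZ/n$, and let $A_*$ be the dual group of $M\times D$.

\begin{thm}\label{thm:uni}
For a locally compact abelian group $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $A\times A_*$ has property {\rm (U)}.
\item[(b)] $A$ is a closed subgroup of a group with property {\rm (U)}.
\item[(c)] $A$ is metrizable and has no closed subgroup isomorphic to $\RR$.
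\end{enumerate}
In $(a)$, the dilation group can be taken countable, discrete and locally finite.
\end{thm}

The construction makes the volume finite by creating larger and larger finite stabilizers, and it needs a covering lemma. Let $B$ be a locally compact abelian group with a compact open subgroup. Call a compact open set $E\subset B$ {\bf balanced} if there is a compact open subgroup $U$ such that $\xi\in E$ and $\ZZ\eta+U=\ZZ\xi+U$ imply $\eta\in E$. This property persists when $U$ shrinks. So balanced sets are stable under finite unions, differences and automorphisms, and they remain balanced in any group containing $B$ as an open subgroup. Every compact set lies in a balanced set, since a cyclic group has only finitely many generators.

\begin{lemma}\label{lem:cover}
Let $B=B'\times M$ be $\sigma$-compact, let $E,L\subset B$ be disjoint balanced sets, and let $\epsilon>0$. There are finitely many continuous homomorphisms $B\to D$ such that the union $W$ of their kernels satisfies $E\subset W$ and $|W\cap L|<\epsilon$.
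\end{lemma}

\begin{proof}
Let $U$ work for both sets. For an open subgroup $M'\subset M$ put $U'=U\cap(B'\times M')$. The subgroups $\ZZ\xi+U'$, $\xi\in E$, are finite in number and cover $E$. They are open of countable index, so they are kernels of continuous homomorphisms to $D$.

Suppose that $\eta\in L\cap(m\xi+U')$, with $\xi\in E$ and $m\in\ZZ$. Since $\eta\notin E$, the elements $m\xi$ and $\xi$ generate different subgroups of $B/U$. If $\xi+U$ has finite order, then $m$ shares a prime factor with that order. Otherwise $m\ne\pm1$, and $m$ is determined by $\xi+U$ and $\eta+U$. Only finitely many such cosets occur. In both cases, $m$ is therefore divisible by a prime $p$ from a finite set independent of $M'$, and $\eta\in B'\times(pM+M')$. As $pM$ is closed and of infinite index in $M$, the measure of $pM+M'$ tends to $0$ when $M'$ shrinks. Since $L$ is compact, the claim follows.
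\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uni}]
Clearly (a) implies (b). By structure theory, $\wA=\RR^n\times B'$, where $B'$ has a compact open subgroup. Condition (c) means that $\wA$ is $\sigma$-compact and $n=0$.

$(b)\Rightarrow(c)$. Since (c) passes to closed subgroups, we may assume that $A$ has (U). It is metrizable by Corollary \ref{cor:full}. Let $B^\circ$ be the identity component of $\wA$, and let $B_c$ be the union of its compact subgroups. Both are closed invariant subgroups, $Y=B^\circ+B_c$ is open, and $K=B^\circ\cap B_c$ is compact. We have
\[
Y/K=(B^\circ/K)\times(B_c/K)~,\qquad B^\circ/K\cong\RR^n~.
\]
Multiplication by $2$ in the first factor commutes with $H$. Restrict an integrable cutoff function to $Y$ and average it over $K$. Since $H$ preserves Haar measure on $K$, this gives an integrable cutoff function for $Y$ that is a function on $Y/K$. Composing with the scaling gives another one, whose integral is $2^{-n}$ times as large. By (\ref{eqn:weil}), $n=0$.

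$(c)\Rightarrow(a)$. Put $B_0=\wA\times M\times D$ and $B=B_0\times\bigoplus_{\mathbb N}D$. Then $B\cong B_0$ is the dual group of $A\times A_*$. Let $(K_i)$ be an increasing sequence of compact sets with union $B$. We construct open subgroups $B_i=B_0\times D^{m_i}$ of $B$, with $m_i$ strictly increasing, finite groups $H_0\subset H_1\subset\cdots$ acting compatibly on them, and $H_i$-invariant balanced sets $E_i\subset B_i$. We start with trivial $H_0$.

Given $B_i$, $H_i$ and the $E_j$ for $j<i$, let $L_i=\bigcup_{j<i}E_j.H_i$. Choose a nonempty $H_i$-invariant balanced set $E_i\subset B_i\setminus L_i$ with $K_i\cap B_i\subset E_i\cup L_i$. Apply Lemma \ref{lem:cover} with $\epsilon=2^{-i}/\#H_i$, and close the resulting set of homomorphisms under $\chi\mapsto\chi^h$, where $\chi^h(\xi)=\chi(\xi.h)$ and $h\in H_i$. As $H_i$ preserves Haar measure and $L_i$, we get a finite set $\mathcal X_i$ of homomorphisms whose kernels have a union $W_i$ with
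\begin{equation}\label{eqn:cover}
E_i\subset W_i~,\qquad|W_i\cap L_i|\le2^{-i}~.
\end{equation}
Choose $k_i\ge2$ with $|E_i|/k_i\le2^{-i}$, and define
\[
B_{i+1}=\Big\{(\xi,d)\in B_i\times D^{\mathcal X_i\times\ZZ/k_i}:\ \sum_{l}d(\chi,l)=\chi(\xi)\mbox{ for all }\chi\in\mathcal X_i\Big\}~.
\]
Omitting the coordinates with $l=0$ identifies this group with the product of $B_i$ and a finite power of $D$. The subgroup $B_i$ consists of the points with $d(\chi,l)=0$ for all $l\neq0$. The action of $H_i$ extends by $(\xi,d).h=(\xi.h,d')$, where $d'(\chi,l)=d(\chi^h,l)$. The group $\Lambda=(\ZZ/k_i)^{\mathcal X_i}$ acts by shifting $l$, separately for each $\chi$. Together these give an action of the wreath product $H_{i+1}=\Lambda\rtimes H_i$.

For $\xi\in B_i$ and $u\in\Lambda$, we have $\xi.u\in B_i$ iff $u_\chi=0$ whenever $\chi(\xi)\ne0$, and in that case $\xi.u=\xi$. Let $z_i(\xi)$ be the number of $\chi\in\mathcal X_i$ vanishing at $\xi$. It follows that for all $\xi\in B_i$ and $E\subset B_i$,
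\begin{equation}\label{eqn:count}
\#\{h\in H_{i+1}:\xi.h\in E\}=k_i^{z_i(\xi)}\cdot\#\{h\in H_i:\xi.h\in E\}~.
\end{equation}

The discrete group $H=\bigcup_iH_i$ acts on $B$, and by duality on $A\times A_*$. It is locally finite, so the semidirect product is unimodular. The sets $E_i.H$ cover $B$, and they are pairwise disjoint by (\ref{eqn:count}) and $E_i\cap L_i=\emptyset$. For $\xi\in E_i$,
\[
n(\xi):=\#\{h\in H:\xi.h\in E_i\}=\#H_i\cdot\prod_{j\ge i}k_j^{z_j(\xi)}\ge k_i~.
\]
Since $E_i\subset L_j$ for $j>i$, (\ref{eqn:cover}) and the Borel--Cantelli lemma show that $n$ is finite a.e.\ on $E_i$. It takes equal values at points of $E_i$ in the same orbit. Hence $\varphi=\sum_i\one_{E_i}/n$ is a cutoff function for $B$, and $\int\varphi\le\sum_i|E_i|/k_i<\infty$.
\end{proof}

\begin{rem}
The factor $A_*$ cannot simply be omitted. The group $\QQ_p$ satisfies (c), but multiplication by $p$ commutes with all its automorphisms, so the scaling argument excludes (U). We do not have a description of the groups that have property (U) themselves.
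\end{rem}

\end{document}
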